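# A short proof of uniqueness for fifteen holomorphic vertex operator algebras of central charge 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ekeren, Möller and Scheithauer proved that fifteen holomorphic vertex operator algebras of central charge 24 are determined by their weight-one Lie algebras. We give a short proof that can be checked by hand. It uses no dimension formula, no form of Schellekens' classification, no information about the Leech lattice or Conway's group, and no computer.

## 1. Introduction

Throughout, *VOA* means a holomorphic vertex operator algebra of central charge 24 that is strongly rational (rational, $C_2$-cofinite, self-contragredient and of CFT type). The symbol $X_{m,k}$ denotes a simple Lie algebra of type $X_m$ at level $k$. In the following list, level 1 is omitted.

**Theorem** ([EMS2]). *Let $\mathfrak g$ be one of the following Lie algebras:*

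- *of rank 16:* $A_5C_5E_{6,2}$, $A_3A_{7,2}C_3^2$, $B_8E_{8,2}$, $A_2^2A_{5,2}^2B_2$, $C_8F_4^2$, $B_5E_{7,2}F_4$, $B_4C_6^2$, $A_4A_{9,2}B_3$, $B_6C_{10}$;
- *of rank 12:* $A_{8,2}F_{4,2}$, $A_{4,2}^2C_{4,2}$, $A_{2,2}^4D_{4,4}$;
- *of smaller rank:* $A_{1,2}A_{3,4}^3$, $A_{4,5}^2$, $A_1C_{5,3}G_{2,2}$.

*If $V$ and $V'$ are VOAs with $V_1\cong V_1'\cong\mathfrak g$, then $V\cong V'$.*

**Previous proofs.** The original proof follows the inverse orbifold strategy of Lam and Shimakura [LS3]. It uses a dimension formula, lower bounds for the weights of twisted modules (by linear programming in two cases), Schellekens' list, and computer calculations in the isometry groups of Niemeier lattices. The case $B_8E_{8,2}$ was known earlier [LS1].

Four later proofs cover all VOAs with $V_1\ne0$.

- Höhn and Möller [HM] classify 226 automorphisms of Niemeier lattice VOAs with computer help. They also use Schellekens' decomposition of $V$ into affine modules.
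- Möller and Scheithauer [MS1, MS2] prove a general dimension formula and classify the generalised deep holes of the Leech lattice VOA.
- Lam and Miyamoto [LM] realise $V$ as a Leech lattice orbifold, analyse classes in Conway's group and their fixed lattices, and reduce to ordinary deep holes.
- Betsumiya, Lam and Shimakura [BLS] complete Höhn's programme [Hö]. They use the automorphism groups of ten orbifold algebras and computer calculations.

**What is new.** We prove the Theorem as stated, not the larger classification. We keep the inverse orbifold strategy, but replace the machinery above by three observations.

1. If we orbifold by $e^{-2\pi i x(0)}$ with $x$ of norm 2, the twisted vacuum is a root vector of a level-one simple ideal. This ideal is easy to recognise, and it determines the dimension of the whole new Lie algebra. This replaces the dimension formula, the weight bounds and Schellekens' list.
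2. If the orbifold is a lattice VOA, the inverse automorphism is determined by a diagram automorphism and one root of $\mathfrak g$. This replaces the conjugacy computations.
3. In rank 16, a determinant inequality forces the coinvariant lattice to be $\sqrt2E_8$. This settles nine cases at once, and a tenth follows from them.

Several ingredients have precedents. Weight-one vectors in inner twisted modules were used to find roots in [LS2]. Several of our vectors $x$ occur in [EMS2]. The lattice $M$ below is Höhn's orbit lattice [Hö]. The conjugation argument in Proposition 3(b) is standard (see [HM, MS1]). Lemma 7 is essentially a special case of a result of [BLS], and recognising a lift of $-1$ is the method of [KLL]. We prove everything we need from this list.

## 2. Standard facts

We use only the following general results.

**A. The weight-one Lie algebra** [DM1, DM2, DM3]. If $V_1$ is not abelian, it is semisimple. Then $V$ is a direct sum of integrable highest-weight modules for the affine algebra, and its conformal vector is the Sugawara vector. The levels $k$ are positive integers, and there is a number $H$ such that
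$$\dim V_1=24(H+1),\qquad h^\vee=kH\quad\text{for every simple ideal}.$$
If $V_1$ has rank 24, then $V$ is the lattice VOA $V_N$ of a Niemeier lattice $N$, and any given Cartan subalgebra may be taken to be $N\otimes\mathbb C$. This applies if all ideals are simply laced of level 1, since then $\dim V_1=(H+1)\operatorname{rk}V_1$.

We use the form on $V_1$ given by $a(1)b=\langle a,b\rangle\mathbf 1$. By Fact A it is determined by the Lie algebra. We identify a Cartan subalgebra $\mathfrak h$ with its dual and call $\mu^2=\langle\mu,\mu\rangle$ the *norm* of $\mu$. Thus **long roots at level $k$ have norm $2/k$**. We write $Q$ for the root lattice, $Q^\vee$ for the span of the coroots $2\alpha/\alpha^2$, and $P^\vee=Q^*$. The $\mathfrak h$-weight of a vector is called its *charge*.

**B. Inner twisted modules** [Li]. For $y\in Q\otimes\mathbb Q$, put $\sigma_y=e^{-2\pi iy(0)}$. The irreducible $\sigma_y$-twisted module $V^{(y)}$ is the vector space $V$ with a modified action, in which
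$$h^{(y)}(m)=h(m)+\langle h,y\rangle\delta_{m,0},\qquad L^{(y)}(m)=L(m)+y(m)+\tfrac12y^2\delta_{m,0}\tag{1}$$
for $h\in\mathfrak h$.

**C. Orbifolds** [EMS1, LS3]. Let $\sigma$ have order $n$. Suppose that the twisted modules $V(\sigma^j)$, $0<j<n$, have weights in $\frac1n\mathbb Z_{>0}$. Then there is a VOA $U=\bigoplus_{j\in\mathbb Z_n}U^j$, the *orbifold*, which is a simple current extension of $U^0=V^\sigma$. Here $U^j$ is a $V^\sigma$-submodule of $V(\sigma^j)$, and is the whole integral-weight part if $\gcd(j,n)=1$. Up to isomorphism, $U$ depends only on the conjugacy class of the group $\langle\sigma\rangle$.

If $g$ acts on $U^j$ as $e^{2\pi ij/n}$, then the orbifold of $U$ by $g$ is $V$. By the uniqueness of simple current extensions [DM2], an automorphism of $U^0$ that fixes the isomorphism class of each $U^j$ extends to an automorphism of $U$ commuting with $g$.

**D. Automorphisms of Lie algebras** [Ka, Ch. 8; St, §1; He, Ch. X]. Let $g$ be an automorphism of finite order of a semisimple Lie algebra $\mathfrak u$, and let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak u^g$. The centraliser $\tilde{\mathfrak h}$ of $\mathfrak h$ is a Cartan subalgebra of $\mathfrak u$. On it, $g$ acts as a diagram automorphism $\nu$ with fixed space $\mathfrak h$.

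A *block* is the sum $X^d$ of a $g$-orbit of simple ideals. Both $\mathfrak u^g$ and $\mathfrak h$ are the direct sums of their intersections with the blocks. The *restricted roots* of a block are the orthogonal projections of its roots to $\mathfrak h$. They have the following properties.

- They form an irreducible, possibly non-reduced, root system: the folding of $X$ by $\nu^d$, with norms divided by $d$.
- The Weyl group of this system is induced by elements of the Weyl group of the block that commute with $\nu$.
- The system has type $G_2$ exactly when $X=G_2$, or $X=D_4$ and $\nu^d$ is a triality.

We also use Cartan's list of involutions of simple Lie algebras. For such an involution, the $(-1)$-eigenspace is a faithful module for the fixed algebra. It is irreducible if the fixed algebra is semisimple, and otherwise it is a sum of two dual irreducible modules.

**E. Lattices** [CS, Chs. 16, 18; LL]. A Niemeier lattice $N$ is determined by its root system. Its group $G$ of diagram automorphisms permutes the components as follows.

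- For $A_8^3$, $A_4^6$ and $A_2^{12}$, the image is $S_3$, $PGL_2(5)\cong S_5$ and $M_{12}$ respectively. The kernel has order 2 and flips every component.
- For $D_4^6$, the image is $S_6$. The kernel has order 3 and acts by triality on every component.

Isometries of $N$ lift to $V_N$. The automorphisms of $V_N$ that fix $N\otimes\mathbb C$ pointwise are the characters $t\colon N\to\mathbb C^\times$, acting by $e^\mu\mapsto t(\mu)e^\mu$.

The map $O(E_8)\to O(E_8/2E_8)$ is onto, with kernel $\pm1$ [Bo, Ch. VI, §4, Ex. 1].

## 3. Orbifolding by a vector of norm 2

Let $V$ be a VOA with $V_1=\mathfrak g$ semisimple.

**Lemma 1.** *If $\lambda\in\mathfrak h$ and $L(-1)v=\lambda(-1)v$ for some nonzero $v\in V$, then $\lambda\in P^\vee$.*

*Proof.* Let $a\in\mathfrak g$ be a root vector for a root $\alpha$. Then
$$[L(-1)-\lambda(-1),\,a(m+1)]=-(m+1+\langle\lambda,\alpha\rangle)\,a(m).$$
Since $V$ is simple, $Y(a,z)v\neq0$ [LL, §4.5]. Take $m$ maximal with $a(m)v\ne0$ and apply the identity to $v$. The left side gives zero, so $\langle\lambda,\alpha\rangle=-m-1\in\mathbb Z$. ∎

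A *move of order* $n\ge2$ consists of a vector $x\in Q$ and a root $\beta$ with
$$x^2=2,\qquad nx\in Q^\vee,\qquad\langle x,\beta\rangle=1/n.$$
Given a move, $\sigma=\sigma_x$ has order $n$ on $V$. By (1), the weights of $V^{(jx)}$ lie in $\frac1n\mathbb Z$.

These weights are positive for $0<j<n$. Indeed, integrable highest-weight modules are unitary [Ka], so $V$ has a positive definite Hermitian form with $L^{(jx)}(m)^*=L^{(jx)}(-m)$. A nonzero vector $v$ of lowest weight $w$ therefore satisfies
$$\|L^{(jx)}(-1)v\|^2=2w\|v\|^2.$$
Thus $w\ge0$. If $w=0$, then (1) and Lemma 1 give $jx\in P^\vee$, contradicting $\langle jx,\beta\rangle=j/n$.

So Fact C provides the orbifold $U$ and its automorphism $g$. Put $\mathfrak k=\mathfrak g^\sigma=U_1^g$. By (1), the vacuum $\mathbf 1\in V^{(x)}$ has weight 1 and charge $x$. Call it $e$. It lies in $U^1$, so $U_1$ is not abelian and hence is semisimple. Apply Fact D to $U_1$, $g$ and $\mathfrak h$.

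**Lemma 2.** *The vector $x$ is a root of a $g$-stable simple ideal $\mathfrak s\subset U_1$ of level 1, and $e\in\mathfrak s$.*

*Proof.* The charge $x$ is the projection of a root of $U_1$. All roots have norm at most 2, with equality only at level 1. So the only root projecting to $x$ is $x$ itself, and $e$ spans its root space. The simple ideal containing $e$ is stable because $e$ is an eigenvector of $g$. ∎

From now on, $H=h^\vee(\mathfrak s)$. By Fact A, $\dim U_1=24(H+1)$, and every simple ideal of $U_1$ has level $h^\vee/H\in\mathbb Z$. Table 1 lists the candidates that we shall need.

**Table 1.**

| $H$ | dimension at most | simple Lie algebras with $h^\vee$ divisible by $H$ (dimension) |
|---|---|---|
| 3 | 88 | $A_2$ (8), $B_2$ (10), $D_4$ (28), $A_5$ (35), $F_4$ (52), $B_5$ (55), $C_5$ (55), $E_6$ (78), $A_8$ (80) |
| 4 | 78 | $G_2$ (14), $A_3$ (15), $C_3$ (21), $D_5$ (45), $A_7$ (63), $E_6$ (78) |
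| 5 | 24 | $B_3$ (21), $A_4$ (24) |
| 6 | 133 | $D_4$ (28), $A_5$ (35), $C_5$ (55), $E_6$ (78), $D_7$ (91), $E_7$ (133) |
| 12 | 234 | $E_6$ (78), $D_7$ (91), $A_{11}$ (143) |
| 16 | 153 | $D_9$ (153) |

Suppose now that $U=V_N$, with $\tilde{\mathfrak h}=N\otimes\mathbb C$. Then $ge^\mu=\chi(\mu)e^\mu$ defines a character $\chi$ of the fixed lattice $N^\nu\subset\mathfrak h$. Put $M=\ker\chi$.

**Proposition 3.**

(a) *We have $\chi(\mu)=e^{2\pi i\langle\mu,\beta\rangle}$ and $Q^\vee\subset M\subset P^\vee$. Moreover, $N^\nu=M+\mathbb Zx$ contains $M$ with index $n$.*

(b) *The isometry class of $(N,\nu,\chi)$, and hence that of $(N,\nu,\beta)$, determines $V$ up to isomorphism. The triple $(N,\nu^{-1},-\beta)$ determines the same VOA.*

*Proof.* (a) Suppose $\chi(\mu)=e^{2\pi ij/n}$, so that $e^\mu\in U^j\subset V^{(jx)}$. In $V_N$ we have $L(-1)e^\mu=\mu(-1)e^\mu$. By (1) and Lemma 1, $\mu-jx\in P^\vee$. Pairing with $\beta$ gives the formula for $\chi$, and the case $j=0$ gives $M\subset P^\vee$. The last assertion follows from $x\in N^\nu$ and $\chi(x)=e^{2\pi i/n}$.

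If $\lambda\in Q^\vee$, then $\sigma_\lambda=1$. So $V\cong V^{(\lambda)}$ has a nonzero vector of charge $\lambda$ and weight $\lambda^2/2$. It lies in $V^\sigma=U^0$, because $x\in Q$. In $V_N$, such a vector must be a multiple of $e^\lambda$ with $\lambda\in N$. Hence $\lambda\in M$.

(b) Suppose $g,g'\in\operatorname{Aut}V_N$ give the same $\nu$ and $\chi$. Then $g'=gt$ for a character $t$ that is trivial on $N^\nu=\ker(\nu-1)$. Since $\mathbb C^\times$ is divisible, $t(\mu)=s(\nu\mu-\mu)$ for some character $s$ of $N$. Then $g'=sgs^{-1}$, and Fact C applies. The second triple belongs to $g^{-1}$. ∎

## 4. Moves of order 2

Thirteen cases use a move from Table 2, supported on one simple ideal of $\mathfrak g$.

In the first four rows, $x=\gamma+\gamma'$ for orthogonal roots $\gamma,\gamma'$ of norm 1. For $C_m$ we take $\varepsilon_1+\varepsilon_2$ and $\varepsilon_3+\varepsilon_4$ in the usual coordinates. In the last four rows, $x=2\gamma$ for a root $\gamma$ of norm $1/2$. Thus $x^2=2$, and $2x$ is $\gamma^\vee+\gamma'^\vee$ or $\gamma^\vee$.

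The roots $\alpha$ with $\langle x,\alpha\rangle\in\mathbb Z$ give the fixed algebra shown. All other roots have $\langle x,\alpha\rangle=\pm\frac12$, and they provide $\beta$.

**Table 2.**

| ideal of $\mathfrak g$ | its fixed algebra | $\mathfrak a$ | $\mathfrak s$ | $H$ |
|---|---|---|---|---|
| $C_{m,1}$, $m\ge5$ | $C_4C_{m-4}$ | $C_4$ | $E_6$ | 12 |
| $A_{m,2}$, $m\ge5$ | $A_3A_{m-4}\mathbb C$ | $\mathfrak{so}_6$ | $A_5$ | 6 |
| $E_{7,2}$ | $D_6A_1$ | $\mathfrak{so}_{12}$ | $A_{11}$ | 12 |
| $E_{8,2}$ | $D_8$ | $\mathfrak{so}_{16}$ | $A_{15}$ | 16 |
| $F_{4,2}$ | $B_4$ | $\mathfrak{so}_9$ | $A_8$ | 9 |
| $C_{4,2}$ | $B_2^2$ | $\mathfrak{so}_5$ | $A_4$ | 5 |
| $D_{4,4}$ | $A_1^4$ | $\mathfrak{so}_3$ | $A_2$ | 3 |
| $A_{3,4}$ | $A_1^2\mathbb C$ | $\mathfrak{so}_3$ | $A_2$ | 3 |

In each row, $x$ lies in the simple ideal $\mathfrak a$ of $\mathfrak k$. In the first row it is the highest weight of the 42-dimensional $C_4$-module. In the other rows it is twice a nonzero weight of the vector representation of $\mathfrak a=\mathfrak{so}_p$, so it is an extreme weight of the module of traceless symmetric matrices.

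**Lemma 4.** *The ideal $\mathfrak s$ and the number $H$ are as in Table 2, and $\mathfrak s^g=\mathfrak a$.*

*Proof.* Write $\mathfrak s=\mathfrak s^g\oplus\mathfrak p$, so that $e\in\mathfrak p$. No charge in $U_1$ is longer than $x$, so $e$ generates the irreducible $\mathfrak k$-module with extreme weight $x$. The ideal of $\mathfrak k$ complementary to $\mathfrak a$ acts trivially on this module and on its dual. By Fact D, $\mathfrak s^g=\mathfrak a$ and $\mathfrak p$ is this module. In Cartan's list, these modules belong only to $C_4\subset E_6$ and $\mathfrak{so}_p\subset\mathfrak{sl}_p$. ∎

## 5. The nine cases of rank 16

Let $\mathfrak g$ be one of the nine algebras of rank 16. A *sign change* is an isometry of $\mathfrak h$ that acts as $\pm1$ on each simple ideal.

**Lemma 5.** *Every even lattice $M$ with $Q^\vee\subset M\subset P^\vee$ has $\det M\ge2^{10}$. Any two with determinant $2^{10}$ differ by a sign change.*

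*Proof.* Such lattices correspond to the subgroups $C\subset P^\vee/Q^\vee$ on which $q(\lambda)=\lambda^2/2\bmod\mathbb Z$ vanishes, and $\det M=\det Q^\vee/|C|^2$.

For simply laced $X_{m,k}$, the lattice $Q^\vee$ is $\sqrt k\,X_m$. For $B_{m,1}$, $C_{m,1}$ and $F_{4,1}$ it is $D_m$, $A_1^m$ and $D_4$. On the standard generator of $P^\vee/Q^\vee$, the value of $q$ is
$$\tfrac{km}{2(m+1)}\ \ (A_{m,k}),\qquad\tfrac12\ \ (B_{m,1}),\qquad\tfrac m4\ \ (C_{m,1}),\qquad\tfrac43\ \ (E_{6,2}),\qquad\tfrac32\ \ (E_{7,2}).$$
In eight cases the 2-part of $P^\vee/Q^\vee$ is an orthogonal sum of groups of order 2. We list the values of $q$ on their generators.

| $\mathfrak g$ | $2^{-10}\det Q^\vee$ | 2-part | odd part and its form |
|---|---|---|---|
| $B_8E_{8,2}$ | $1$ | $\frac12$ | |
| $C_8F_4^2$ | $2^2$ | $0$ | |
| $B_5E_{7,2}F_4$ and $B_6C_{10}$ | $2^2$ | $\frac12,\frac12$ | |
| $B_4C_6^2$ | $4^2$ | $\frac12,\frac12,\frac12$ | |
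| $A_5C_5E_{6,2}$ | $6^2$ | $\frac34,\frac14$ | $\mathbb Z_3^2$, $(b^2-a^2)/3$ |
| $A_4A_{9,2}B_3$ | $10^2$ | $\frac12,\frac12$ | $\mathbb Z_5^2$, $2(a^2-b^2)/5$ |
| $A_2^2A_{5,2}^2B_2$ | $36^2$ | $\frac12,\frac12,\frac12$ | $\mathbb Z_3^4$, $(a^2+b^2+c^2+d^2)/3$ |

In each row, the zeros of $q$ in the 2-part form a subgroup, of order $1,2,2,4,2,2,4$ respectively. In $\mathbb Z_3^2$ and $\mathbb Z_5^2$, the largest isotropic subgroups are the two lines $a=\pm b$. In $\mathbb Z_3^4$, every nonzero isotropic vector has exactly three nonzero entries. An isotropic subgroup therefore has order at most 9, and one of order 9 is spanned by $(1,0,1,1)$ and $(0,1,1,-1)$ after a sign change. This proves the lemma in these eight cases.

For $A_3A_{7,2}C_3^2$ we have $2^{-10}\det Q^\vee=16^2$ and
$$q=(3a^2+7b^2+6c^2+6d^2)/8\quad\text{on}\quad\mathbb Z_4\times\mathbb Z_8\times\mathbb Z_2^2.$$
The zeros with $a$ even form the subgroup $C_0=\{(2a',2b',c,c):a'+b'+c\text{ even}\}$, of order 8. The zeros with $a$ odd form the two cosets $(\pm1,1,1,0)+C_0$. So $|C|\le16$, with equality only if $C$ is the union of $C_0$ and one of these cosets. The sign change $a\mapsto-a$ exchanges the two choices. ∎

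Apply the move of Table 2 to an ideal $C_m$ with $m\ge5$ if there is one, and otherwise to an ideal of level 2. Write $U_1=\mathfrak s\oplus\mathfrak r$.

**The orbifold is a lattice VOA.** If $H=12$, then $\dim\mathfrak r\le234$. If $H=16$, then $\dim\mathfrak r=153$. In both cases, Table 1 shows that all ideals are simply laced of level 1.

If $H=6$, then $\dim\mathfrak r=133$, so $\mathfrak r$ is $A_5^3D_4$, $C_5E_6$ or $E_7$. Since $\mathfrak r^g$ has rank $16-3=13$, it is $A_5^3D_4$. So in every case $U=V_N$, by Fact A.

**The coinvariant lattice is $\sqrt2E_8$.** Let $K$ be the orthogonal complement of $N^\nu$ in $N$. It has rank 8. Since $N$ is unimodular, Proposition 3(a) and Lemma 5 give
$$\det K=\det N^\nu=\tfrac14\det M\ge2^8.$$
On the other hand, $K^*$ is the projection $\frac12(1-\nu)N$ of $N$. So $2K^*\subset K$, and $\det K\le2^8$. Hence
$$\det M=2^{10},\qquad K=2K^*=(1-\nu)N.\tag{2}$$
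Thus $K/\sqrt2$ is unimodular, so it is $\mathbb Z^8$ or $E_8$. No root of $N$ is orthogonal to $\mathfrak h$, by Fact D. Therefore $K\cong\sqrt2E_8$.

**Uniqueness.** Identify $V_1=V_1'=\mathfrak g$ and apply the same move to both VOAs. By (2) and Lemma 5, some sign change maps $M$ to $M'$. It maps $x$ to $\pm x$, so it maps $(N^\nu,\chi)$ to $(N'^{\nu'},\chi')$.

The lattice $N$ is obtained by gluing $N^\nu$ and $K$ along their discriminant forms, and likewise for $N'$. By Fact E, every isometry between the discriminant forms of $K$ and $K'$ comes from an isometry $K\to K'$. So our map extends to an isometry $N\to N'$. This intertwines $\nu$ and $\nu'$, which act as $-1$ on $K$ and $K'$. Proposition 3(b) gives $V\cong V'$. ∎

We record a consequence for the next case.

**Lemma 7.** *In these nine cases, every automorphism $f$ of $V$ that fixes $\mathfrak h$ pointwise equals $e^{y(0)}$ for some $y\in\mathfrak h$.*

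*Proof.* Since $f$ commutes with $\sigma$, it preserves $V^\sigma$ and the isomorphism class of the $\sigma$-twisted module, hence that of $U^1$. So $f|_{V^\sigma}$ extends to an automorphism $\tilde f$ of $V_N$ commuting with $g$.

This $\tilde f$ preserves $\tilde{\mathfrak h}$ and fixes $N^\nu$. It therefore acts trivially on $K^*/K$, and so as $\pm1$ on $K$. Replacing $\tilde f$ by $g\tilde f$ if necessary, we may assume that it is a character of $N$. It commutes with $g$, so it is trivial on $(1-\nu)N=K$. It thus factors through the projection of $N$ to $\mathfrak h$, and $\tilde f=e^{y(0)}$ with $y\in\mathfrak h$.

Now $fe^{-y(0)}$ fixes $V^\sigma$ pointwise. By Schur's lemma it is a scalar on the irreducible $(-1)$-eigenspace of $\sigma$, so it is $1$ or $\sigma$. ∎

## 6. The case $A_{1,2}A_{3,4}^3$

Use the last row of Table 2. Then $\mathfrak k=A_{1,2}A_{1,4}^2A_{3,4}^2\mathbb C$, $\mathfrak s=A_2$, $H=3$ and $\dim U_1=96$.

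The type $A_3$ is absent from the first row of Table 1. So each ideal $A_{3,4}$ of $\mathfrak k$ lies in a stable simple ideal on which $g$ is nontrivial. For the algebras in that row, Cartan's list gives an ideal $A_3$ only in
$$A_3\mathbb C\subset D_4,\quad A_3A_1\mathbb C\subset A_5,\quad\mathfrak{so}_6\subset A_5,\quad A_3B_2\subset B_5,\quad A_3A_4\mathbb C\subset A_8.$$
Its level is then $2,2,4,3,3$ respectively. So $U_1$ has two ideals $A_{5,2}$. The remaining dimension is 26, which forces $U_1=A_2^2A_{5,2}^2B_2$. By Section 5, $U$ is unique.

The eigenspaces of $g$ on $U_1$ for $+1$ and $-1$ have dimensions 40 and 56. For any involution, a Cartan subspace of the $(-1)$-eigenspace has dimension at least the difference of these two dimensions, by the Iwasawa decomposition. Here the difference is $16=\operatorname{rk}U_1$. So $g$ acts as $-1$ on some Cartan subalgebra $\mathfrak c$ of $U_1$.

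Let $g'\in\operatorname{Aut}U$ arise in the same way from $V'$. After an inner conjugation, it also acts as $-1$ on $\mathfrak c$. Lemma 7, applied to $U$, gives $y\in\mathfrak c$ with
$$g'=e^{y(0)}g=e^{y(0)/2}\,g\,e^{-y(0)/2}.$$
Hence $V\cong V'$ by Fact C. ∎

## 7. The three cases of rank 12

Use the moves on $F_{4,2}$, $C_{4,2}$ and $D_{4,4}$. With $(p,r)=(9,1),(5,2),(3,4)$ respectively, we have
$$\mathfrak k=\mathfrak{sl}_p^{\,r}\oplus\mathfrak{so}_p^{\,r},\qquad\mathfrak s=\mathfrak{sl}_p,\qquad H=p.$$
The root $\beta$ is a sum of spinor weights, one for each ideal $\mathfrak{so}_p$. Indeed,
$$F_4=B_4\oplus\mathbf{16},\qquad C_4=B_2^2\oplus(\mathbf4\otimes\mathbf4),\qquad D_4=A_1^4\oplus\mathbf2^{\otimes4}.$$

An ideal $\mathfrak{sl}_p$ of $\mathfrak k$ has level 2, so it is not an ideal of $U_1$. Moreover, $\mathfrak k$ is semisimple, and no semisimple fixed algebra in Cartan's list has an ideal $A_2$, $A_4$ or $A_8$. So each $\mathfrak{sl}_p$ is the diagonal of a block $\mathfrak{sl}_p^2$.

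After removing these blocks and $\mathfrak s$, the remaining dimension is $0$, $24$ or $24$ respectively. Table 1 gives $U_1=\mathfrak{sl}_p^{3r}$. Thus $U=V_N$, where $N$ has root system $A_8^3$, $A_4^6$ or $A_2^{12}$. The shape of $\mathfrak k$ shows that $\nu$ exchanges $r$ pairs of components and flips the other $r$ components.

Each of $S_3$, $PGL_2(5)$ and $M_{12}$, acting on 3, 6 and 12 points, has a single class of involutions with fixed points. The two lifts to $G$ of such an involution differ by the flip of every component, so at most one of them flips the fixed components. Hence $(N,\nu)$ is unique.

On a flipped component, the spinor weights are $\frac12\sum\pm\varepsilon_i$, where the $\pm\varepsilon_i$ are the shortest restricted roots. By Fact D they are all conjugate under the centraliser of $\nu$ in the Weyl group of that component. So $(N,\nu,\beta)$ is unique, and Proposition 3(b) applies. ∎

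## 8. The case $A_{4,5}^2$

Let $x=(2,1,0,-1,-2)$ be the Weyl vector of the first ideal, in coordinates with $\varepsilon_i^2=1/5$. Let $\beta$ be a simple root of that ideal. Since $Q^\vee=5Q$, this is a move of order 5. We have $\mathfrak k=\mathbb C^4\oplus\mathfrak b$, where $\mathfrak b$ is the second ideal $A_{4,5}$.

Suppose that $\mathfrak b$ lies in a $g$-stable simple ideal $\mathfrak t$ of $U_1$. As $g^5=1$, $g$ is inner on $\mathfrak t$. So $\mathfrak t$ has roots of norm $2/5$, and hence level 5. Its Cartan subalgebra lies in $\mathfrak h\cap x^\perp$, so its rank is at most 7. Since $h^\vee(\mathfrak t)=5H$ with $H\ge2$, we get $\mathfrak t=D_6$.

For a coroot $c$ of $\mathfrak b$, the trace of $(\operatorname{ad}c)^2$ is then $4\cdot10=40$ on $U_1$ and $4\cdot5=20$ on $\mathfrak k$. For $j=1,\dots,4$, the vector $jx$ is congruent modulo $5Q$ to a coordinate permutation of $x$. So $\sigma^j$ is conjugate to $\sigma$ by an inner automorphism fixing $\mathfrak b$ pointwise. The four spaces $U_1\cap U^j=V(\sigma^j)_1$ are therefore isomorphic $\mathfrak b$-modules, and the trace on each is 5. This is impossible: the eigenvalues of $c$ are integers symmetric about 0, so the trace is even.

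Hence $\mathfrak b$ is the diagonal of a block $A_{4,1}^5$. So $H=5$ and $\dim U_1=144$, and Table 1 gives $U_1=A_4^6$. Thus $U=V_N$, and $\nu$ has order 5. By Fact E, all elements of order 5 in $G$ are conjugate.

The vector $\beta$ is orthogonal to $\mathfrak b$, so it lies in the Cartan subalgebra of the sixth ideal $\mathfrak s=A_4$. Since $\mathfrak s^g$ is abelian, $\chi(\alpha)$ is a nontrivial fifth root of unity for every root $\alpha$ of $\mathfrak s$. By Proposition 3(a), $5\beta$ is a regular integral weight of $\mathfrak s$. It has norm 10, which is the norm of the Weyl vector of $\mathfrak s$, and every other regular dominant integral weight is longer. So $5\beta$ is conjugate to the Weyl vector under the Weyl group of $\mathfrak s$, which commutes with $\nu$. Therefore $(N,\nu,\beta)$ is unique, and Proposition 3(b) applies. ∎

## 9. The case $A_1C_{5,3}G_{2,2}$

The roots of $C_{5,3}$ are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, with $\varepsilon_i^2=1/6$. Its coroot lattice is spanned by the $6\varepsilon_i$. Take
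$$x=3\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4,\qquad\beta=\varepsilon_4-\varepsilon_5.$$
This is a move of order 6. The roots of $C_5$ that lie in $\mathfrak k$ are $\pm2\varepsilon_1$, $\pm2\varepsilon_5$, and $\varepsilon_i-\varepsilon_j$ for distinct $i,j\in\{2,3,4\}$. So
$$\mathfrak k=A_{1,1}A_{1,3}^2A_{2,6}G_{2,2}\mathbb C.$$

**Two blocks.** The root $\theta=2\varepsilon_1$ is not orthogonal to $x$, so it is a restricted root of $\mathfrak s$. Since $x^2/\theta^2=3$, the restricted root system of $\mathfrak s$ has type $G_2$. Thus either $\mathfrak s=G_2$ and $H=4$, or $\mathfrak s=D_4$ and $H=6$. The Cartan subalgebra of $\mathfrak s^g$ is spanned by $x$ and $\theta$, so $\mathfrak s^g=A_{1,3}\mathbb C$.

The block containing $G_{2,2}$ also has restricted type $G_2$, so it is $G_2^d$ or $D_4^d$. Because $H$ divides $h^\vee$, its simple ideals have the same type as $\mathfrak s$ and level 1. Its long restricted roots have norm $2/d=1$, so $d=2$.

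Let $\mathfrak r$ be the sum of the remaining blocks. Then $\mathfrak r^g=A_{1,1}A_{1,3}A_{2,6}$, and the roots of these three ideals have norms $2$, $\frac23$ and $\frac13$.

**Excluding $\mathfrak s=G_2$.** In this case $\dim\mathfrak r=120-42=78$. We cannot have $\mathfrak r=E_{6,3}$, since $\mathfrak r^g$ has a root of norm 2. Reducing the other dimensions in Table 1 modulo 7 shows that $\mathfrak r$ has exactly one ideal $A_{3,1}$. This ideal is $g$-stable, and its restricted roots have norm 2 or 1. But its fixed algebra is an ideal of $\mathfrak r^g$ of rank at least 2, so it has a root of norm $\frac23$ or $\frac13$. This is a contradiction.

**The lattice and $\nu$.** So $\mathfrak s=D_4$ and $\dim\mathfrak r=168-84=84$. Table 1 gives $\mathfrak r=D_4^3$. Thus $U=V_N$ with root system $D_4^6$.

The ideal $\mathfrak r$ is not a single block, since it has a restricted root of norm 2. Each of its blocks contributes at least 2 to $\operatorname{rk}\mathfrak r^g=4$. So it has two blocks, $D_4$ and $D_4^2$, both of restricted type $G_2$.

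Number the six components so that $\mathfrak s$ is $\{1\}$, the blocks of $\mathfrak r$ are $\{2\}$ and $\{3,4\}$, and the block of $G_{2,2}$ is $\{5,6\}$. Since $G$ maps onto $S_6$, the lattice $N$ with this numbering is unique. The permutation $(34)(56)$ has three lifts to $G$. By Fact E, exactly two of them act by triality on component 1, and they are mutually inverse. So $\nu$ is determined up to inversion.

**The vector $\beta$.** We have
$$\beta=\tfrac16(2x-3\theta)+\tfrac12(-2\varepsilon_5)+\tfrac13(2\varepsilon_4-\varepsilon_2-\varepsilon_3).$$
The three vectors in brackets are restricted roots:

- $2x-3\theta$ is a long root of block $\{1\}$, since $x$ is long, $\theta$ is short and $\langle x,\theta\rangle=1$;
- $-2\varepsilon_5$ has norm $\frac23$, so it is a short root of block $\{2\}$;
- $2\varepsilon_4-\varepsilon_2-\varepsilon_3$ is a long root of block $\{3,4\}$, whose short roots are the roots of $A_{2,6}$.

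The Weyl group of $G_2$ is transitive on the roots of each length. By Fact D, this description determines $\beta$ up to the centraliser of $\nu$, and it applies equally to $-\beta$. So $(N,\nu,\beta)$ is unique up to replacement by $(N,\nu^{-1},-\beta)$. Proposition 3(b) applies, and the Theorem is proved. ∎
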